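# One Threshold and One Coin for Spatiotemporal Online Allocation with Deadline Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main guarantee of Lechowicz et al. for spatiotemporal online allocation with deadline constraints (SOAD): an online algorithm can be $(1+\varepsilon)$-consistent and $O(\log n)\gamma^{(\varepsilon)}$-robust on every $n$-point metric. The proof uses no tree embedding, pseudo-cost function or constrained optimization, and it replaces $O(\log n)$ by $5$. Our algorithm tosses one coin, and then either follows the advice lazily or always takes the fastest affordable action. It differs from their algorithm ST-CLIP, and we make explicit a convention about the final time slots on which their analysis relies. Both changes are necessary. As printed, ST-CLIP does not meet the guarantee, and without the convention no algorithm does.

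## 1 Introduction

We study spatiotemporal online allocation with deadline constraints (SOAD), a problem posed by Lechowicz, Christianson, Sun, Bashir, Hajiesmaili, Wierman and Shenoy [1] to model carbon-aware computing. A player must finish one unit of work by time $T$ on the points of a metric space. Prices are revealed online, and the player also pays to move and to switch on or off. The problem thus joins the movement costs of metrical task systems [2] to the deadline of one-way trading [3].

The main theorem of [1] (Theorem 4.3 there) concerns a player who receives untrusted advice. It asserts that the player can stay within a factor $1+\varepsilon$ of the advice and within a factor $O(\log n)\gamma^{(\varepsilon)}$ of the optimum, where $\gamma^{(\varepsilon)}$ solves a transcendental equation. The argument embeds the metric in a random tree, minimizes an exponential pseudo-cost under an optimal-transport constraint, and separates several kinds of bad advice. We ask:

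> *Can this guarantee be proved by elementary accounting, and does it need to depend on the **size of the metric**?*

### 1.1 Related work

Switching costs and deadlines were combined in one dimension in [4] and for weighted $\ell_1$ norms in [5]. The latter paper introduced the consistency constraint behind ST-CLIP. Consistency and robustness originate in [6, 7]. We know of no other proof of the guarantee in [1].

The closest work in technique is that of Bibbens et al. [8] on one-way trading with a peak charge. Their algorithm tracks the advice until a budget runs out, buys the larger of that amount and a fixed-threshold amount, and tops up when the deadline requires it. Our subroutine FAST has the same skeleton, and that design is theirs. Their problem has no metric or switching cost.

Several other ingredients are standard. Fixed reservation prices go back to El-Yaniv et al. [3], and lazy algorithms to Manasse et al. [9]. Mixing advice with a second algorithm in a fixed ratio appears in [4, 5]. Charging switching costs to completed work appears in [1, 4, 5].

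### 1.2 Contributions

We prove $(1+\varepsilon)$-consistency and $5\gamma^{(\varepsilon)}$-robustness (Theorem 4.1) for all metrics, all throughputs, and the whole range of $\varepsilon$ in [1]. The proof is self-contained and rests on two observations.

First, a player who moves only in order to work pays a bounded overhead per unit of work, and any advice can be made to behave this way for free. This removes the metric from the problem.

Second, the equation for $\gamma^{(\varepsilon)}$ can be written as an integral. Dropping one factor of the integrand gives an inequality that one coin and one constant threshold can satisfy. This removes the pseudo-cost.

Section 5 explains why our statement departs from the printed one. It is not needed for the proof.

## 2 Problem Formulation, Assumptions, and Preliminaries

### 2.1 Spatiotemporal online allocation with deadline constraints (SOAD)

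**Problem statement.** We use the costs of [1, Section 2.1]. Each point $u$ of an $n$-point metric space $(X,d)$ has a throughput $c_u\in(0,1]$, a switching coefficient $\beta_u\ge0$, and two states $\mathtt{ON}^u$ and $\mathtt{OFF}^u$. Let $\bar c=\max_u c_u$, and call $u$ *fastest* if $c_u=\bar c$. The deadline $T$ is known, and $T\bar c\ge1$.

In slot $t\in[T]$ the player sees prices $p_t(u)$ and chooses a state. The state $s=\mathtt{ON}^u$ does work $c(s)=c_u$ at *service cost* $f_t(s)=c_up_t(u)$. Both quantities vanish at $\mathtt{OFF}$ states. Passing from a state $s$ at $u$ to a state $s'$ at $u'$ has *switching cost*

$$g(s,s')=d(u,u')+\sum_{v\in X}\beta_v\,\bigl|\mathbf 1[s=\mathtt{ON}^v]-\mathbf 1[s'=\mathtt{ON}^v]\bigr|.$$

The player starts in a given $\mathtt{OFF}$ state and must be in some $\mathtt{OFF}$ state at time $T+1$.

**Randomized decisions.** As for the algorithms of [1], a decision is a distribution $\mathbf x_t$ on states, and both work and cost are measured in expectation. A fractional allocation is a distribution on the two states of one point. A schedule is *feasible* if $\sum_t c(\mathbf x_t)\ge1$. Its cost is

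$$\sum_{t=1}^{T}f_t(\mathbf x_t)+\sum_{t=1}^{T+1}\mathbb W^1(\mathbf x_{t-1},\mathbf x_t),$$

where $\mathbb W^1$ is the least expected value of $g$ over couplings. The marginals of a random path of states therefore cost at most the expected cost of the path. We describe our algorithms as random paths.

### 2.2 Background & assumptions

**Competitive analysis.** The advice is a feasible schedule $(\mathbf a_t)$, with $\mathbf a_t$ revealed in slot $t$. Let $\mathrm{Adv}$ be its cost and $\mathrm{Opt}$ the offline optimum. An algorithm is *$\alpha$-consistent* if it always costs at most $\alpha\,\mathrm{Adv}$. It is *$\rho$-robust* (or, without advice, *$\rho$-competitive*) if it always costs at most $\rho\,\mathrm{Opt}$. The first two assumptions are those of [1].

**Assumption 2.1.** All prices lie in a known interval $[L,U]$ with $L>0$. In particular, $\mathrm{Adv},\mathrm{Opt}\ge L$.

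**Assumption 2.2.** We have $\beta_u\le\tau c_u$ and $d(u,v)\le D\min\{c_u,c_v\}$ for all $u,v$, and $K:=D+2\tau\le U-L$.

**Target ratios.** Following [1], define $\eta>1$, and $\gamma=\gamma^{(\varepsilon)}$ for $\varepsilon\in(0,\eta-1]$, by

$$\ln\frac{U-L-K}{U-U/\eta-D}=\frac1\eta, \tag{1}$$

$$\gamma=\varepsilon+\frac UL-\frac{\gamma(U-L+D)}{L}\,\ln\frac{U-L-K}{U-U/\gamma-K}. \tag{2}$$

We take the smallest positive root of (2), which gives the strongest statement. Both equations require $K<U-L$, so we assume this. (As $K\uparrow U-L$ we have $\gamma\to U/L$, and Lemma 4.2 alone gives the guarantee in that limit.)

**Mandatory allocation.** Work still unfinished near the deadline is done by a *mandatory allocation*. The analysis in [1] bills this work at $U$ per unit. It bounds $\mathrm{Opt}$ from below using only the prices processed beforehand (Lemma 3.4 there, reused in Lemma 4.6). In effect, the input is followed by a final stretch of slots with price $U$ everywhere, in which leftover work is completed. We need only the following weaker condition, and only for robustness.

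**Assumption 2.3.** In each of the last $\lceil1/\bar c\rceil$ slots, the lowest price is attained at some fastest point.

Every instance satisfies this once such a final stretch is appended. If all throughputs are equal, it holds with no convention at all. Our bounds also include the switching costs of the mandatory allocation, which [1] neglects.

### 2.3 Preliminaries

Call a path *lazy* if it changes point only when entering an $\mathtt{ON}$ state.

**Lemma 2.4.** *A random lazy path with expected total work $1$ has expected switching cost at most $K$.*

*Proof.* By Assumption 2.2, each step of a lazy path satisfies
$$g(s_{t-1},s_t)\le Dc(s_t)+\tau c(s_t)+\tau c(s_{t-1}).$$
Sum over $t$, use $c(s_0)=c(s_{T+1})=0$, and take expectations. ∎

## 3 FAST: A Competitive Online Algorithm

This section presents a rule that never looks at the metric, and compares it with both the advice and the optimum.

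### 3.1 Algorithm description

An *action* is a vector $y\in[0,1]^X$ of $\mathtt{ON}$-probabilities with $\sum_u y(u)\le1$. It determines the work $c(y)$ and the service cost $f_t(y)$. Each $\mathbf a_t$ defines an action, and $e_u$ denotes running point $u$ at full rate.

Fix a threshold $H>L$ and the budget $B=UL/H$. A point $u$ is *cheap* in slot $t$ if $p_t(u)\le H$.

> **Algorithm 1: FAST$(H)$.** Set the remaining work $R\leftarrow1$. In each slot $t$:
>
> 1. The *candidates* are the zero action, $e_u$ for every cheap $u$, and $\mathbf a_t$ provided that $\sum_{i\le t}f_i(\mathbf a_i)\le B$. Let $y$ be a candidate doing the most work.
> 2. Let $m=R-(T-t)\bar c$. If $c(y)<m$, the slot is *mandatory*: set $y_t=(m/\bar c)\,e_u$ for a fastest point $u$. Otherwise set $y_t=y$, scaled down to work $R$ if $c(y)>R$.
> 3. Go to $\mathtt{ON}^u$ with probability $y_t(u)$. With the remaining probability, stay at the current point in its $\mathtt{OFF}$ state. Set $R\leftarrow R-c(y_t)$.

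### 3.2 Main results

**Theorem 3.1.** *FAST$(H)$ is feasible, and its expected cost is at most*

- (a) $K+\dfrac HL\,\mathrm{Adv}$;
- (b) $K+H+\dfrac{U}{H-L}\,\mathrm{Opt}$, *under Assumption 2.3, with or without advice.*

Part (b) also recovers the advice-free ratio $O(\log n)\eta$ of [1, Theorem 3.2], without the logarithm, when $\tau=O(L)$. For general $\tau$ that ratio is unattainable (Proposition 5.3). The calculation is in Appendix A.

**Corollary 3.2.** *Under Assumption 2.3, FAST$(L+\sqrt{UL})$ is $5(1+2\tau/L)\eta$-competitive.*

### 3.3 Proofs

**Proof of Theorem 3.1.** By induction, $0\le R\le(T-t)\bar c$ after slot $t$. Hence $m\le\bar c$ in every slot, each $y_t$ is an action, and the total work is exactly $1$. The path is lazy, so Lemma 2.4 gives the term $K$. It remains to bound the service cost $S$.

*(a)* If $\mathrm{Adv}>B$, then $S\le U=(H/L)B\le(H/L)\mathrm{Adv}$. So suppose $\mathrm{Adv}\le B$, in which case $\mathbf a_t$ is always a candidate.

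No slot is mandatory. Indeed, let $t$ be the first mandatory slot. Work remains at its start, so nothing was scaled down earlier, and $c(y_i)\ge c(\mathbf a_i)$ for all $i<t$. Feasibility of the advice then gives
$$R\le\sum_{i\ge t}c(\mathbf a_i)\le c(\mathbf a_t)+(T-t)\bar c.$$
Thus $m\le c(\mathbf a_t)$, a contradiction.

So FAST copies some amount $w$ of the advice's work and does the other $1-w$ at cheap points. The uncopied work of the advice is at least $1-w$, and costs the advice at least $L(1-w)$. Using $\mathrm{Adv}\ge L$,
$$S\le\mathrm{Adv}-L(1-w)+H(1-w)\le\mathrm{Adv}+H-L\le\frac HL\,\mathrm{Adv}.$$

*(b)* Let $F$ be the work done in mandatory slots. Cheap candidates cost at most $H$ in total, and copied advice costs at most $B$. Hence $S\le H+B+UF$. We claim that
$$\mathrm{Opt}\ge L+(H-L)F. \tag{3}$$
Since $B\le UL/(H-L)$, this gives $S\le H+U\,\mathrm{Opt}/(H-L)$, as required.

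To prove (3), we may assume that some slot $t_0$ is mandatory. Then no candidate is ever scaled down: work remains when $t_0$ begins, and when it ends $R=(T-t_0)\bar c$, which fills every later slot.

Let $r_t$ be the largest throughput of a cheap point in slot $t$, or $0$ if there is none. In a non-mandatory slot, $c(y_t)\ge r_t$. In a mandatory slot, $r_t=0$. To see this, note that $m>0$ forces $(T-t)\bar c<1$, so Assumption 2.3 applies. If any point were cheap, a fastest point would be cheap too, and it would offer work $\bar c\ge m$.

Therefore $\sum_t r_t\le1-F$. Any schedule does at most $r_t$ work at cheap points in slot $t$. A feasible schedule thus does at least $F$ work at prices above $H$, and at least $1$ in total. This proves (3). ∎

## 4 TOSS: A Learning-Augmented Algorithm

The overhead $K$ of FAST may be far larger than $\varepsilon\,\mathrm{Adv}$. In this section we fix that by running FAST only with a suitable probability.

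### 4.1 Algorithm description

We first define FOLLOW, a lazy copy of the advice. It samples online a path $(\sigma_t)$ with marginals $\mathbf a_t$, using an optimal coupling at each step. The expected cost of this path is $\mathrm{Adv}$.

When $\sigma_t$ is an $\mathtt{ON}$ state, FOLLOW goes there. Otherwise it stays at its current point, switched off. Let $j$ be the first slot with $\sum_{t\le j}c(\mathbf a_t)\ge1$. FOLLOW executes slot $j$ only with probability $\bigl(1-\sum_{t<j}c(\mathbf a_t)\bigr)/c(\mathbf a_j)$, independently of $\sigma$, and otherwise switches off in place. After slot $j$ it is off and does not move.

> **Algorithm 2: TOSS$(\varepsilon)$.** Let $h=U/\gamma^{(\varepsilon)}$. With probability $q=L/h$, run FOLLOW. Otherwise run FAST$(H)$ with $H=(h+L)/2$.

### 4.2 Main results

**Theorem 4.1.** *For every $\varepsilon\in(0,\eta-1]$, TOSS is feasible and $(1+\varepsilon)$-consistent for SOAD. It is $5\gamma^{(\varepsilon)}$-robust under Assumption 2.3, and hence on every instance under the mandatory-allocation convention of [1].*

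### 4.3 Proofs

We need one lemma about FOLLOW and one about $\gamma$.

**Lemma 4.2.** *FOLLOW is feasible, and its expected cost is at most $\min\{\mathrm{Adv},\,2U\}$.*

*Proof.* Its expected work is exactly $1$ and its path is lazy, so it costs at most $U+K\le2U$ by Lemma 2.4.

Up to repetitions, its sequence of points is a subsequence of that of $\sigma$. The same holds for its sequence of $\mathtt{ON}$-indicator vectors. By the triangle inequality, applied to each of the two terms of $g$, its switching cost is at most that of $\sigma$. Its service cost is also at most that of $\sigma$. ∎

**Lemma 4.3.** *We have $h>L$, $\gamma\ge1+\varepsilon$, and*
$$\varepsilon L\ \ge\ \Bigl(1-\frac Lh\Bigr)\Bigl(\frac{h-L}{2}+K+D\Bigr). \tag{4}$$

*Proof.* With $\gamma=U/h$, equation (2) reads $\varepsilon L=\Psi(h)$, where

$$\begin{aligned}\Psi(h)&=\frac Uh\Bigl[(U-L+D)\ln\frac{U-K-L}{U-K-h}-(h-L)\Bigr]\\&=\frac1h\int_L^h\frac{U}{U-K-x}\,(x-L+K+D)\,dx.\end{aligned} \tag{5}$$

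For $h\in[L,U-K)$, this is the average over $[0,h]$ of a function that is zero below $L$ and positive and increasing above $L$. So $\Psi$ increases strictly from $0$ to $\infty$ on this interval, and $\Psi(h)=\varepsilon L$ has exactly one root $h>L$. This root corresponds to the smallest $\gamma$. Dropping the factor $U/(U-K-x)\ge1$ in (5) gives (4).

Now let $h_0=U/\eta$. The logarithm in (1) is positive, so $h_0>L+2\tau$. Suppose that $h_0<h$. Since $K\ge D$, equation (1) shows that the logarithm in $\Psi(h_0)$ is at least $1/\eta$. Then
$$\varepsilon L>\Psi(h_0)\ge(U-L+D)-\eta(h_0-L)\ge(\eta-1)L,$$
a contradiction. Hence $h\le h_0$, that is, $\gamma\ge\eta\ge1+\varepsilon$. ∎

**Proof of Theorem 4.1.** Both branches are feasible, so TOSS is feasible. Since $H-L=(h-L)/2$, inequality (4) gives $(1-q)(K+H-L)\le\varepsilon L$. Equivalently,
$$qL+(1-q)(K+H)\le(1+\varepsilon)L. \tag{6}$$

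*Consistency.* By Lemma 4.2, Theorem 3.1(a), $\mathrm{Adv}\ge L$ and (6), the expected cost is at most
$$q\,\mathrm{Adv}+(1-q)\frac{K+H}{L}\,\mathrm{Adv}\le(1+\varepsilon)\,\mathrm{Adv}.$$

*Robustness.* By Lemma 4.2 and Theorem 3.1(b), the expected cost is at most
$$2qU+(1-q)(K+H)+\frac{(1-q)U}{H-L}\,\mathrm{Opt}.$$
The first term equals $2\gamma L$. The second is at most $(1+\varepsilon)L\le\gamma L$, by (6) and Lemma 4.3. The third equals $2\gamma\,\mathrm{Opt}$. As $L\le\mathrm{Opt}$, the sum is at most $5\gamma\,\mathrm{Opt}$. ∎

## 5 Limits of the Original Statements

Theorem 4.1 differs from the printed theorem in its algorithm and in the explicit Assumption 2.3. The first two propositions show that neither the original algorithm nor an unrestricted endgame can be kept. The third shows that Corollary 3.2 must depend on $\tau$. We read $O(\log n)$ as hiding an absolute constant. The proofs are in Appendix B.

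**Proposition 5.1.** *For every integer $k\ge4$, there are an $\varepsilon\in(0,\eta-1]$ and a two-point instance satisfying Assumptions 2.1–2.3 on which ST-CLIP, as defined in [1], costs more than $k\gamma^{(\varepsilon)}\,\mathrm{Opt}$.*

**Proposition 5.2.** *For every $n\ge22$, there are an $n$-point space and parameters with $\varepsilon\in(0,\eta-1]$ for which, without Assumption 2.3, no $(1+\varepsilon)$-consistent algorithm is $(n/120)\gamma^{(\varepsilon)}$-robust.*

**Proposition 5.3.** *For $L=D=1$, $U>4$ and $\tau=U/4$, we have $\eta<2$. Yet on two points, even under Assumption 2.3, every algorithm has competitive ratio at least $\sqrt U/4$.*

The lower bounds of [1] are separate statements, which we neither use nor reprove. In particular, we do not claim that $\gamma^{(\varepsilon)}$ is optimal.

## 6 Conclusion

The learning-augmented guarantee for SOAD follows from laziness, a constant threshold and one coin toss, with no dependence on the number of points. We have not optimized the constant $5$, and we have not treated time-varying metrics. It would be interesting to determine the trade-off when throughputs differ and the final slots are unrestricted, where Proposition 5.2 shows that it is different.

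## Appendix

## A Proofs for Section 3 (A Competitive Online Algorithm)

**Proof of Corollary 3.2.** Put $x=1/\eta$ and $\theta=1+2\tau/L$. Exponentiating and rearranging (1) gives
$$\theta L=U\int_0^x se^s\,ds+D(e^x-1)\ \ge\ \frac{U}{2\eta^2}+\frac D\eta. \tag{7}$$
So $D/L\le\theta\eta$ and $\sqrt{U/L}\le\sqrt{2\theta}\,\eta$. By Theorem 3.1(b) and $\mathrm{Opt}\ge L$, the ratio is at most $\theta+D/L+2\sqrt{U/L}\le5\theta\eta$. ∎

## B Proofs for Section 5 (Limits of the Original Statements)

In the first two proofs we fix $L=1$, $D$, $\tau$ and $\varepsilon$, and take $U$ large. By (7), $\eta\to\infty$ as $U\to\infty$, so eventually $\varepsilon\le\eta-1$. By (4), $h$ stays bounded, so the factor $U/(U-K-x)$ in (5) tends to $1$ uniformly. Hence $h$ converges to the unique $h_\infty>1$ for which (4) is an equality.

### B.1 Proof of Proposition 5.1

In each slot before its mandatory allocation, ST-CLIP minimizes
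$$\text{service cost}+\text{movement cost in a tree}-\int_\rho^{\rho+w}\psi(z)\,dz$$
subject to a consistency constraint. Here $w$ is the work of the decision, $\rho$ is zero until some work is done, and
$$\psi(z)=U+D-\tau+\Bigl(\frac{U+D}{\gamma}-U+D+\tau\Bigr)e^{z/\gamma}.$$
In the tree, $\mathtt{OFF}^u$ is a leaf whose edge has length $\beta_u$.

Take $D=1$, $\tau=k^2-1$ and $\varepsilon=N=2k^2$. Then $h_\infty=2k+1$. For large $U$ the function $\psi$ is decreasing, and
$$\psi(0)=2+(U+1)/\gamma\ \to\ 2k+3<k^2=1+\tau.$$
Use two points at distance $1/N$, with $c_u=1/N$ and $\beta_u=\tau/N$. All prices are $1$ for $N$ slots and then $U$ for $2N$ slots. The advice stays at the starting point and works only in the last $N$ slots.

The mandatory allocation does not begin during the first $N$ slots. In each of them, remaining in the starting state has objective $0$. It also satisfies the consistency constraint, which reduces to $L\le(1+\varepsilon)L$. A decision with work $w>0$ moves mass at least $Nw$ out of the starting leaf, so its objective is at least $(1+\tau-\psi(0))w>0$. Moving without working also has a positive objective.

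So ST-CLIP does no work at price $1$ and pays at least $U$. Meanwhile $\mathrm{Opt}\le1+2\tau/N<2$. For large $U$, the ratio exceeds $U/2=h\gamma/2>k\gamma$. ∎

### B.2 Proof of Proposition 5.2

Let $k=n-1$, $D=\tau=1/3$, $\varepsilon=k/10$ and $T=k+1$. The points $0,\dots,k$ are at mutual distance $1/6$, with $c_0=1$, $c_i=1-2^{-i}$ for $i\ge1$, and $\beta_u=c_u/3$. The player starts at $0$. Label the first $k$ slots $k,k-1,\dots,1$, in that order. For each $i\in[k]$, define two inputs.

- In $J_i$, the slot labelled $j$ has price $2^j$ everywhere if $j\ge i$, and price $U$ everywhere if $j<i$. The last slot has price $1$ everywhere.
- $I_i$ is the same, except that in the last slot every point other than $i$ has price $U$.

The advice always does all the work at point $0$ in the last slot, which costs $5/3$ on each $J_i$. A consistent algorithm therefore pays at most $\frac53(1+\frac k{10})<\frac k4$ on each $J_i$.

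Let $w_j$ be its expected work in the slot labelled $j$ of $J_1$, and let $G_i=\sum_{j\ge i}w_j$. Then
$$\frac k4>\sum_j2^jw_j\ge\sum_i2^{i-1}G_i,$$
so $G_i<2^{-i}/2$ for some $i$. On $J_i$, the algorithm does work $G_i$ in the slots labelled $j\ge i$. For large $U$, it does less than $k/(4U)\le2^{-i}/4$ in the slots labelled $j<i$. Its work $G$ before the last slot is thus below $\frac34 2^{-i}$. The same holds on $I_i$, which agrees with $J_i$ until then.

Let $z$ be its work in the last slot of $I_i$ at points other than $i$. This takes probability mass at least $z$, so feasibility requires
$$1-G\le z+(1-z)(1-2^{-i}).$$
Hence $z\ge1-2^iG>1/4$, and the cost exceeds $U/4$.

An offline player does work $2^{-i}$ in the slot labelled $i$, and the rest at point $i$ in the last slot. By Lemma 2.4, $\mathrm{Opt}\le2+K=3$. The ratio therefore exceeds $U/12=h\gamma/12$. Equality in (4) gives $h_\infty\ge k/5-5/3>n/10$, so the ratio exceeds $n\gamma/120$ for large $U$. ∎

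### B.3 Proof of Proposition 5.3

The logarithm in (1) is positive, so $\eta<U/(L+2\tau)<2$. Take an integer $N\ge U$ and two points at distance $1/N$, with $c_u=1/N$ and $\beta_u=\tau/N$. The input has three blocks of $N$ slots, with the same price at both points. The price is $\sqrt U$ in the first block, either $1$ or $U$ in the second, and $U$ in the third. Running throughout one block incurs switching cost $2\tau/N\le1$.

If the algorithm's expected work in the first block is at least $1/2$, let the second price be $1$. It pays at least $\sqrt U/2$, while $\mathrm{Opt}\le2$. Otherwise let the second price be $U$. It pays at least $U/2$, while $\mathrm{Opt}\le2\sqrt U$. In both cases the ratio is at least $\sqrt U/4$. ∎
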